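\documentclass[12pt, a4paper]{amsart}

\usepackage[hmargin=30mm, vmargin=25mm, includefoot, twoside]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\B{\mathfrak B}
\def\F{\mathcal F}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\Prob{\mathbb P}
\def\Cu{C^*_u}
\def\Cq{C^*_{uq}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Quasi-local algebras and random signs}
\author{Claude}
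\date{Autonomous unpublished manuscript}
\keywords{Nuclearity, Property A, Quasi-local algebras, Ghost operators.}

\begin{abstract}
We give a short, self-contained proof of the theorem of Li, Nowak, \v{S}pakula and Zhang that a metric space of bounded geometry has Property A exactly when its uniform quasi-local algebra is nuclear. The main step approximates a quasi-local operator by averaging its conjugates under one random sign function. It needs no commutator estimates, metric sparsification or operator norm localisation. We also prove the remaining equivalences in their theorem, which concern ghosts, ideals and Cartan subalgebras, and their characterisation of asymptotic expanders.
\end{abstract}

\maketitle

\parskip 4pt

\noindent\textit{Mathematics Subject Classification} (2020): 46L05, 46H35, 20F65.

\section{Introduction}

A metric space $X$ of bounded geometry gives rise to two closely related $C^*$-algebras on $\ell^2(X)$. The uniform Roe algebra $\Cu(X)$ is the closure of the operators of finite propagation. The uniform quasi-local algebra $\Cq(X)$ contains it, and is defined by Roe's condition \cite{Roe88} that the numbers
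\[
q_R(T):=\sup\{\|\chi_AT\chi_B\| : A,B\subseteq X,\ d(A,B)\geq R\}
\]
tend to zero as $R\to\infty$. Nuclearity of the smaller algebra is equivalent to Yu's Property A \cite{Yu00,STY02}. Li, Nowak, \v{S}pakula and Zhang proved the same for the larger one, in the following form.

\begin{introthm}[{\cite[Theorem 5.5 and Proposition 6.1]{LNSZ21}}]\label{thm:A}
For a metric space $X$ with bounded geometry, these conditions are equivalent:
\begin{enumerate}
\item $X$ has Property A;
\item $\Cq(X)$ is nuclear;
\item the inclusion $\Cu(X)\hookrightarrow\Cq(X)$ is a nuclear map;
\item every ghost in $\Cq(X)$ is compact;
\item every closed ideal $I$ of $\Cq(X)$ is generated by $I\cap\ell^\infty(X)$.
\end{enumerate}
Moreover, $\ell^\infty(X)$ is a Cartan subalgebra of $\Cq(X)$ if and only if $\Cu(X)=\Cq(X)$.
\end{introthm}

The purpose of this paper is to give a simpler proof. The difficult half of (1)$\Leftrightarrow$(2) is the forward one. In \cite{LNSZ21} it is deduced from the theorem of \v{S}pakula and Zhang \cite{SZ20} that Property A forces $\Cu(X)=\Cq(X)$. That theorem rests on commutator estimates for Lipschitz functions, on metric sparsification, and on a form of operator norm localisation for quasi-local operators. We replace all of this with a half-page proof of the following inequality.

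\begin{introthm}[Theorem \ref{thm:signs}]\label{thm:B}
If $X$ has bounded geometry and Property A, then $\dist(T,\Cu(X))\leq 2q_R(T)$ for all $T\in\B(\ell^2(X))$ and $R>0$.
\end{introthm}

The closest earlier argument, and the shortest that we know of, is due to Ozawa \cite[Section 4]{Oz25}. It gives the bound $18q_R(T)^{1/4}$ for contractions. Ozawa approximates $T$ by $\E[fTf]$, where $f$ is a random function built from Property A. He truncates $f$ using a fourth moment bound, smooths it using Property A at a second scale, and applies a commutator lemma from \cite{ST19}.

Our observation is that these three steps disappear if one takes Gaussian coefficients and keeps only the \emph{sign} $\sigma$ of $f$. The average $\E[\sigma T\sigma]$ still has finite propagation. The error $T-\sigma T\sigma$ consists of just two corners of $T$, which are controlled by the definition of $q_R$. Taking this sign is the random hyperplane rounding familiar from \cite{GW95}.

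Cuts also appear in recent work of Li, Zhang and Zhu \cite{LZZ26}. They use a cut decomposition of the Hilbert metric to approximate quasi-local operators by their Schur products with kernels $e^{-t\|F(x)-F(y)\|}$. Those kernels vanish nowhere, whereas the sign function here gives finite propagation at once.

Our second simplification concerns (4)$\Rightarrow$(1). For this implication \cite{LNSZ21} quotes Roe and Willett \cite{RW14}, who in turn use Sako's theorem \cite{Sak14} on operator norm localisation. We obtain the operators needed for the Roe--Willett construction directly from the Hahn--Banach theorem.

The other steps are known arguments, which we give in full so that nothing is left in a citation. The two arguments of Section \ref{sec:nuclear} follow \cite[Theorem 5.5.7]{BO08}, the second as adapted in \cite{LNSZ21}. The implication (1)$\Rightarrow$(5) for $\Cu(X)$ goes back to \cite{CW04}, and the ideas for (5)$\Rightarrow$(4) and the Cartan statement are those of \cite{LNSZ21}. We assume only textbook functional analysis, including the nuclearity of commutative $C^*$-algebras.

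Finally, we include a shortened version of the proof of the geometric theorem of \cite{LNSZ21}. It is independent of Theorem \ref{thm:A}.

\begin{introthm}[{\cite[Theorem 3.11]{LNSZ21}}; Theorem \ref{thm:exp} below]\label{thm:C}
Finite metric spaces $X_n$ with $|X_n|\to\infty$ form a sequence of asymptotic expanders if and only if the averaging projection on their coarse disjoint union is quasi-local.
\end{introthm}

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:signs} proves Theorem \ref{thm:B}. The equivalence of (1), (2) and (3) is completed in Section \ref{sec:nuclear}. Sections \ref{sec:ghosts} and \ref{sec:cartan} give the rest of Theorem \ref{thm:A}. Section \ref{sec:exp} proves Theorem \ref{thm:C}, and Section \ref{sec:question} states a question.

\section{Preliminaries}\label{sec:prelim}

Except in Section \ref{sec:exp}, the space $(X,d)$ has \emph{bounded geometry}: the closed balls satisfy $N(R):=\sup_x|B(x,R)|<\infty$ for every $R$. In particular, $X$ is countable. We put $E_R:=\{(x,y):d(x,y)\leq R\}$.

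\subsection{The two algebras}
We write $T_{x,y}=\langle T\delta_y,\delta_x\rangle$ for the entries of $T\in\B(\ell^2(X))$, and identify $\ell^\infty(X)$ with the diagonal operators. The diagonal part of $T$ is $\diag(T)$, and $\circ$ denotes the entrywise product.

An operator has \emph{propagation at most $R$} if its entries vanish outside $E_R$. The algebra $\Cu(X)$ is the norm closure of the operators of finite propagation. An operator $T$ is \emph{quasi-local} if $q_R(T)\to0$ as $R\to\infty$. The quasi-local operators form a $C^*$-algebra $\Cq(X)\supseteq\Cu(X)$. We call $T$ a \emph{ghost} if its entries vanish at infinity on $X\times X$.

Call a matrix \emph{monomial} if each row and each column has at most one non-zero entry. The norm of a monomial matrix is the supremum of the moduli of its entries.

\begin{lem}\label{lem:colour}
For each $R>0$ there is a finite set $\F_R$ of monomial $0$--$1$ matrices whose supports partition $E_R$. Consequently, a matrix $T$ supported in $E_R$ satisfies $\|T\|\leq|\F_R|\sup_{x,y}|T_{x,y}|$.
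\end{lem}

\begin{proof}
Colour $X$ greedily with $N(2R)$ colours, so that distinct points of the same colour are more than $2R$ apart. Partition the pairs $(x,y)\in E_R$ according to the colours of $x$ and $y$. Each part is the support of a monomial matrix. The inequality follows from $T=\sum_{u\in\F_R}T\circ u$.
\end{proof}

\subsection{Property A and nuclearity}
We use the usual Hilbert space form of Property A (see \cite[Theorem 1.2.4]{Wil09}).

\begin{defn}
An \emph{$(R,\delta,S)$-family} consists of non-negative unit vectors $\xi_x\in\ell^2(X)$, for $x\in X$, such that
\[
\supp\xi_x\subseteq B(x,S)\qquad\text{and}\qquad\langle\xi_x,\xi_y\rangle\geq1-\delta\quad\text{for }(x,y)\in E_R.
\]
The space $X$ has \emph{Property A} if for all $R>0$ and $\delta\in(0,1)$ there is an $(R,\delta,S)$-family for some $S$.
\end{defn}

\begin{rem}\label{rem:norm}
To construct such a family it suffices to find vectors with $\|\xi_x\|\leq1$ and the other stated properties. They are non-zero because $(x,x)\in E_R$, and normalising them can only increase their inner products.
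\end{rem}

A map between $C^*$-algebras is \emph{nuclear} if it is a point-norm limit of maps $\psi\varphi$, where $\varphi$ and $\psi$ are completely positive contractions into and out of a matrix algebra. A $C^*$-algebra is nuclear if its identity map is. It follows from the definition that one may allow any nuclear algebra in place of the matrix algebra.

\section{Approximation by random signs}\label{sec:signs}

\begin{thm}\label{thm:signs}
Suppose that $X$ has Property A. For all $T\in\B(\ell^2(X))$ and $R>0$,
\[
\dist(T,\Cu(X))\leq2q_R(T).
\]
In particular, $\Cu(X)=\Cq(X)$.
\end{thm}

\begin{proof}
Take an $(R,\delta,S)$-family $\xi$ and independent standard real Gaussian variables $(g_z)_{z\in X}$. Define a random function $\sigma:X\to\{\pm1\}$ and an operator $T'$ by
\[
\sigma(x):=\sgn\sum_z g_z\xi_x(z),\qquad T'v:=\E[\sigma T\sigma v],
\]
where $\sgn 0=1$. If $d(x,y)>2S$, then $\xi_x$ and $\xi_y$ have disjoint supports, so $\sigma(x)$ and $\sigma(y)$ are independent and have mean zero. Since $T'_{x,y}=\E[\sigma(x)\sigma(y)]T_{x,y}$, the operator $T'$ has propagation at most $2S$.

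Let $W$ be the random set of points $y$ for which $\sigma$ is not constant on $B(y,R)$. The projection of $(g_z)$ to a plane containing $\xi_x$ and $\xi_y$ has a rotation invariant law. The signs $\sigma(x)$ and $\sigma(y)$ differ when it lies in one of two sectors, each of angle $\arccos\langle\xi_x,\xi_y\rangle$. Summing over $x\in B(y,R)$ gives
\[
\Prob(y\in W)\leq p:=N(R)\,\frac{\arccos(1-\delta)}{\pi}\qquad\text{for every }y\in X.
\]
Hence $\E\|\chi_Wv\|^2=\sum_y|v(y)|^2\,\Prob(y\in W)\leq p$ for every unit vector $v$.

Put $X_\pm:=\sigma^{-1}(\pm1)$. Then
\[
(T-\sigma T\sigma)\chi_{X\setminus W}=2\chi_{X_+}T\chi_{X_-\setminus W}+2\chi_{X_-}T\chi_{X_+\setminus W}.
\]
We have $d(X_\pm,X_\mp\setminus W)\geq R$, and the two terms occupy disjoint sets of rows and disjoint sets of columns. So this operator has norm at most $2q_R(T)$. For every unit vector $v$ we conclude that
\[
\|(T-T')v\|\leq\E\|(T-\sigma T\sigma)v\|\leq2q_R(T)+2\|T\|\,\E\|\chi_Wv\|\leq2q_R(T)+2\|T\|\sqrt p.
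\]
Finally, $p\to0$ as $\delta\to0$.
\end{proof}

\section{Nuclearity of quasi-local algebras}\label{sec:nuclear}

We now prove that conditions (1), (2) and (3) of Theorem \ref{thm:A} are equivalent. The implication (2)$\Rightarrow$(3) follows by restriction.

\begin{proof}[Proof of {\rm(1)$\Rightarrow$(2)}]
By Theorem \ref{thm:signs}, it suffices to treat $\Cu(X)$. Given an $(R,\delta,S)$-family, put $f_z(x):=\xi_x(z)$ and $k(x,y):=\langle\xi_x,\xi_y\rangle$. Then $f_z$ is supported in $B(z,S)$ and $\sum_zf_z^2=1$. Consider the unital completely positive maps
\[
\Cu(X)\longrightarrow\prod_{z\in X}\B\big(\ell^2(B(z,S))\big)\longrightarrow\Cu(X).
\]
The first compresses to each ball. The second sends $(a_z)$ to the strong sum $\sum_zf_za_zf_z$, which has propagation at most $2S$. The middle algebra is nuclear, since it is a finite direct sum of algebras $M_m(\ell^\infty(Y_m))$ with $m\leq N(S)$.

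The composition is $T\mapsto k\circ T$. If $T$ has propagation at most $R$, Lemma \ref{lem:colour} gives $\|T-k\circ T\|\leq|\F_R|\,\delta\,\|T\|$. Let $R\to\infty$ and choose $\delta$ so that $|\F_R|\delta\to0$. The maps are contractions, so by density
\begin{equation}\label{eq:schur}
k\circ T\longrightarrow T\qquad\text{in norm, for every }T\in\Cu(X).
\end{equation}
Thus $\Cu(X)$ is nuclear.
\end{proof}

\begin{proof}[Proof of {\rm(3)$\Rightarrow$(1)}]
Fix $R>0$ and $\delta\in(0,\frac13)$. Choose completely positive contractions $\varphi:\Cu(X)\to M_n(\C)$ and $\psi:M_n(\C)\to\Cq(X)$ with $\|\psi\varphi(u)-u\|\leq\delta$ for all $u\in\F_R$. The matrix $[\psi(e_{ij})]$ is positive, so it equals $b^*b$ for some $b\in M_n(\Cq(X))$. This means that $\psi(a)=\sum_{i,j,l}a_{ij}b_{li}^*b_{lj}$. Set
\[
\eta_x(z):=\Big(\sum_{l,j}|(b_{lj})_{z,x}|^2\Big)^{1/2}.
\]
Then $\|\eta_x\|^2=\psi(1)_{x,x}\leq1$. The Cauchy--Schwarz inequality, applied for each $z$, gives
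\[
|\psi(a)_{x,y}|=\Big|\sum_z\sum_{i,j,l}\overline{(b_{li})_{z,x}}\,a_{ij}\,(b_{lj})_{z,y}\Big|\leq\|a\|\,\langle\eta_x,\eta_y\rangle.
\]
For $(x,y)\in E_R$, take $u\in\F_R$ with $u_{x,y}=1$ and put $a=\varphi(u)$. This yields $\langle\eta_x,\eta_y\rangle\geq1-\delta$.

Choose $S$ with $\sum_{l,j}q_S(b_{lj})^2\leq\delta^2$, and let $\xi_x:=\chi_{B(x,S)}\eta_x$. Then $\|\xi_x-\eta_x\|\leq\delta$ for every $x$, so $\langle\xi_x,\xi_y\rangle\geq1-3\delta$ on $E_R$. By Remark \ref{rem:norm}, there is an $(R,3\delta,S)$-family.
\end{proof}

\section{Ideals and ghosts}\label{sec:ghosts}

In this section we prove (1)$\Rightarrow$(5)$\Rightarrow$(4)$\Rightarrow$(1).

\begin{proof}[Proof of {\rm(1)$\Rightarrow$(5)}]
Let $I$ be a closed ideal of $\Cq(X)=\Cu(X)$. If $C_1,\dots,C_m$ are the colour classes from the proof of Lemma \ref{lem:colour}, the contraction $T\mapsto\sum_i\chi_{C_i}T\chi_{C_i}$ preserves $I$ and agrees with $\diag$ on operators of propagation at most $R$. These contractions converge to $\diag$ pointwise on $\Cu(X)$ as $R\to\infty$. Hence $\diag(I)\subseteq I$.

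Now let $T\in I$, and let $k$ be as in \eqref{eq:schur}. It is supported in $E_{2S}$, and comparing entries gives
\[
k\circ T=\sum_{u\in\F_{2S}}\diag(Tu^*)\,(k\circ u).
\]
The right side lies in the closed ideal generated by $I\cap\ell^\infty(X)$. By \eqref{eq:schur}, so does $T$.
\end{proof}

\begin{proof}[Proof of {\rm(5)$\Rightarrow$(4)}]
Let $J$ be the set of ghosts in $\Cq(X)$. Since
\[
\sup_x|T_{x,y}|^2\leq\|T\delta_y\|^2\leq N(R)\sup_x|T_{x,y}|^2+q_R(T)^2,
\]
a quasi-local $T$ is a ghost exactly when $\|T\delta_y\|\to0$ as $y\to\infty$. So $J$ is a closed left ideal. It is self-adjoint, and hence two-sided. By (5) it is generated by $J\cap\ell^\infty(X)=c_0(X)$, so it consists of compact operators.
\end{proof}

For the last implication we use a dual form of the failure of Property A.

\begin{lem}\label{lem:dual}
Suppose that $X$ does not have Property A. Then there are $R,\delta>0$ with the following property. For every $S$ there is a self-adjoint contraction $H_S$, with propagation at most $R$ and finitely many non-zero entries, such that
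\begin{itemize}
\item $\chi_BH_S\chi_B\geq0$ for every ball $B$ of radius $S$;
\item $H_S$ has an eigenvalue less than $-\delta$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $R$ and $\delta\in(0,\frac12)$ such that no $(R,2\delta,S)$-family exists for any $S$. Fix $S$. Let $K\subseteq\R^{E_R}$ be the convex cone of restrictions to $E_R$ of sums $k=\sum_zm_z$, where each $m_z$ is a real positive semidefinite matrix supported in $B(z,S)\times B(z,S)$. Each entry of such a sum has only finitely many terms, and $|m_z(x,y)|^2\leq k(x,x)k(y,y)$. A diagonal subsequence argument therefore shows that $K$ is closed in the product topology.

The cone $K$ misses the compact box $Q:=[1-\delta,1+\delta]^{E_R}$. Indeed, for $k\in K\cap Q$ the vectors $\xi_x(z):=(m_z(x,x)/(1+\delta))^{1/2}$ would be supported in $B(x,S)$ and have norm at most $1$. They would also satisfy $\langle\xi_x,\xi_y\rangle\geq k(x,y)/(1+\delta)\geq1-2\delta$ on $E_R$, contrary to Remark \ref{rem:norm}.

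By the Hahn--Banach theorem there is a finitely supported $h:E_R\to\R$ such that $\sum hk\geq0$ for $k\in K$ and $\sum hk<0$ for $k\in Q$. Both sets are invariant under transposition, so we may take $h$ symmetric. The choice $k=1+\delta\sgn h$ gives $\sum h<-\delta\sum|h|$.

Extend $h$ by zero, and put
\[
w(x):=\sum_y|h(x,y)|,\qquad(H_S)_{x,y}:=\frac{h(x,y)}{\sqrt{w(x)w(y)}},
\]
with $0/0=0$. The Schur test with the vector $\sqrt w$ gives $\|H_S\|\leq1$. Taking a single non-zero $m_z$ shows that $h$, and hence $H_S$, is positive semidefinite on $B(z,S)$. Finally, $\langle H_S\sqrt w,\sqrt w\rangle=\sum h<-\delta\|\sqrt w\|^2$.
\end{proof}

\begin{proof}[Proof of {\rm(4)$\Rightarrow$(1)}]
Suppose that $X$ does not have Property A. As in \cite{RW14}, we build a non-compact ghost by functional calculus. Let $f(t):=\max(-t,0)$ and $G_S:=f(H_S)$. Each $G_S$ is a positive contraction with finitely many non-zero entries, and $\|G_S\|>\delta$.

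Given $\varepsilon>0$, choose a polynomial $p$, of degree $m$ say, with $|p-f|\leq\varepsilon$ on $[-1,1]$. If $S\geq mR$ and $B=B(x,S)$, then $p(H_S)\delta_x=p(\chi_BH_S\chi_B)\delta_x$. This vector has norm at most $\varepsilon$, because $f=0$ on $[0,1]$. Thus $\|G_S\delta_x\|\leq2\varepsilon$, and we have shown that
\begin{equation}\label{eq:columns}
\sup_x\|G_S\delta_x\|\longrightarrow0\qquad\text{as }S\to\infty.
\end{equation}

In particular, removing from $G_S$ the rows and columns indexed by a fixed finite set changes it by $o(1)$ in norm. So we can choose inductively $S_n\to\infty$ and disjoint finite sets $F_n$ with $\|\chi_{F_n}G_{S_n}\chi_{F_n}\|\geq\delta/2$. The block diagonal operator $G:=\sum_n\chi_{F_n}G_{S_n}\chi_{F_n}$ is not compact, and it is a ghost by \eqref{eq:columns}. For $\varepsilon$ and $p$ as above, it lies within $\varepsilon$ of $\sum_n\chi_{F_n}p(H_{S_n})\chi_{F_n}$, which has propagation at most $mR$. Hence $G\in\Cu(X)\subseteq\Cq(X)$, and (4) fails.
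\end{proof}

\section{Cartan subalgebras}\label{sec:cartan}

An operator $T$ \emph{normalises} $\ell^\infty(X)$ if $TfT^*$ and $T^*fT$ are diagonal for all $f\in\ell^\infty(X)$. The subalgebra $\ell^\infty(X)\subseteq\Cq(X)$ is unital and maximal abelian, and $\diag$ is a faithful conditional expectation onto it. It is therefore a \emph{Cartan subalgebra} in the sense of \cite{Ren08} exactly when its normalisers generate $\Cq(X)$. The next proposition thus completes the proof of Theorem \ref{thm:A}.

\begin{prop}
The normalisers of $\ell^\infty(X)$ in $\Cq(X)$ generate $\Cu(X)$.
\end{prop}

\begin{proof}
Bounded monomial matrices are normalisers. By Lemma \ref{lem:colour}, every operator of finite propagation is a finite sum of monomial matrices of finite propagation.

Conversely, let $T$ be a quasi-local normaliser. The operators $T\chi_{\{x\}}T^*$ and $T^*\chi_{\{x\}}T$ are diagonal and have rank at most one, so $T$ is monomial. Deleting its entries outside $E_R$ therefore changes it by at most $q_R(T)$ in norm. Hence $T\in\Cu(X)$.
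\end{proof}

\begin{rem}
Fu, Li and Zhang \cite{FLZ26} have recently proved that $\Cu(X)=\Cq(X)$ implies Property A. So the two conditions in the last sentence of Theorem \ref{thm:A} are also equivalent to (1)--(5). We do not use or reprove their result.
\end{rem}

\section{Asymptotic expanders}\label{sec:exp}

Let $X=\bigsqcup_nX_n$ be a coarse disjoint union of finite metric spaces with $|X_n|\to\infty$. Bounded geometry is not assumed here. Write $\mu_n$ for the uniform probability measure on $X_n$, and $\partial_RA:=\{x\in X_n\setminus A:d(x,A)\leq R\}$ for $A\subseteq X_n$. The \emph{averaging projection} $P_X$ is the orthogonal projection onto the closed span of the vectors $\chi_{X_n}$. Condition (3) below is the definition of a sequence of \emph{asymptotic expanders}.

\begin{thm}\label{thm:exp}
Let $(*)$ be the statement that $\mu_n(\partial_RA)>c\mu_n(A)$ for all $n$ and all $A\subseteq X_n$ with $\alpha\leq\mu_n(A)\leq\frac12$. These conditions are equivalent:
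\begin{enumerate}
\item $P_X$ is quasi-local;
\item for all $\alpha\in(0,\frac12]$ and $c\in(0,1)$, some $R>0$ satisfies $(*)$;
\item for all $\alpha\in(0,\frac12]$, some $c\in(0,1)$ and $R>0$ satisfy $(*)$.
\end{enumerate}
\end{thm}

\begin{proof}
The operator $\chi_AP_X\chi_B$ is block diagonal. Its $n$-th block has rank at most one and norm $(\mu_n(A\cap X_n)\mu_n(B\cap X_n))^{1/2}$. Hence
\[
q_R(P_X)^2=\sup\{\mu_n(A)\mu_n(B):n\in\N,\ A,B\subseteq X_n,\ d(A,B)\geq R\}.
\]

(1)$\Rightarrow$(2). Choose $R$ with $q_R(P_X)^2<\alpha(1-c)/2$. If $\alpha\leq\mu_n(A)\leq\frac12$, the complement of $A\cup\partial_RA$ in $X_n$ has measure less than $(1-c)/2$. So $\mu_n(\partial_RA)>c/2\geq c\mu_n(A)$.

(2)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(1). Fix $\alpha$, take $c$ and $R$ as in (3), and let $m:=\lceil1/(c\alpha)\rceil$. Suppose that $A,B\subseteq X_n$ both have measure at least $\alpha$. Adjoining the $R$-boundary increases the measure of either set by more than $c\alpha$, until that measure exceeds $\frac12$. After $m$ steps the two enlarged sets must meet, so $d(A,B)\leq2mR$. Thus $q_r(P_X)^2\leq\alpha$ for all $r>2mR$.
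\end{proof}

\section{An open question}\label{sec:question}

Put $q(T):=\lim_{R\to\infty}q_R(T)$. The inequality $q(T)\leq\dist(T,\Cu(X))$ holds on every space. With Theorem \ref{thm:signs}, Property A therefore gives
\[
q(T)\leq\dist(T,\Cu(X))\leq2q(T)\qquad\text{for all }T\in\B(\ell^2(X)).
\]

\begin{question}
Is $2$ the smallest constant that works for all spaces with bounded geometry and Property A?
\end{question}

\end{document}
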